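\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Cbar}{\overline{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
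\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Red}{\mathrm{Red}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{The Inverse Galois Problem over Finitely Generated Difference Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $F$ be a finitely generated difference field of characteristic zero whose field of constants $C\neq F$ is algebraically closed in $F$. We prove that every connected linear algebraic group over $C$ is a difference Galois group over $F$. More generally, an embedding problem with connected kernel has a proper solution whenever it has a weak one. This applies to rational self-maps and to algebraic correspondences of varieties of any dimension, over any field of constants of characteristic zero. The proof embeds $F$ into a field of $p$-adic meromorphic functions on which a power of the endomorphism acts as a shift, and uses lower bounds for Galois groups over this field.
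\end{abstract}

\section{Introduction}
A \emph{difference field} is a field $F$ with an endomorphism $\phi$, and its \emph{constants} are the elements of $C=F^\phi$. Each matrix $D\in\GL_n(F)$ defines a linear difference equation
\[ D\phi(y)=y. \]
A \emph{Picard-Vessiot ring} for the equation is a simple difference ring without new constants that is generated by a fundamental solution matrix. Its automorphisms form a group scheme over $C$, the \emph{difference Galois group}, which records the algebraic relations among the solutions. The \emph{inverse problem} asks which groups arise over a given $F$.

The known answers concern particular fields. For the shift $x\mapsto x+1$ on $\C(x)$, van der Put and Singer \cite{PS} realized all connected groups and conjectured that $G$ occurs exactly when $G/G^0$ is cyclic. Feng carried their realizations over to all algebraically closed fields of characteristic zero \cite{Fe1} and recently proved the conjecture \cite{Fe2}. For $q$-difference equations over $\C(x)$ there are results of Etingof \cite{Et} and of Ramis and Sauloy \cite{RS}. Maier \cite{Ma} realized the semisimple, simply-connected groups defined over $\F_q$ by Frobenius equations over $\F_{q^i}(s,t)$, for suitable $i$. All these fields have transcendence degree one over their constants.

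In differential Galois theory one can pass from $C(x)$ to arbitrary finitely generated differential fields (see \cite{MS,HHM}), because a derivation can be rescaled so that it preserves a subfield $C(x)$. An endomorphism cannot be rescaled. For instance, the function field of a H\'enon map has no difference subfield of transcendence degree one.

Let now $F$ be a difference field of characteristic zero that is finitely generated over $C$ as a difference field. Assume that $F\neq C$ and that $C$ is algebraically closed in $F$. The \textbf{main result} of this paper is that every connected linear algebraic group over $C$ is a difference Galois group over $F$, and that every weakly solvable embedding problem with connected kernel is properly solvable (Theorem \ref{main} and Corollary \ref{connected}). The field $C$ is arbitrary, $\phi$ need not be surjective, and $F$ need not be finitely generated as a field. For disconnected groups we obtain the following.
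\begin{itemize}
\item A group $G$ occurs if and only if some Picard-Vessiot ring with group $G/G^0$ lifts to a $G$-torsor with a difference structure (Corollary \ref{criterion}). In transcendence degree two, the lifting condition is a real restriction (Example \ref{example}).
\item If $C$ is algebraically closed, every group with cyclic component group occurs over every such $F$. For a polynomial automorphism of affine space without periodic hypersurfaces, such as a H\'enon map, no other group occurs (Theorem \ref{cyclic}). The shift on the affine line is one of these maps, so this contains the theorem of \cite{Fe2}, with a different proof.
\end{itemize}
We do not determine which finite groups occur over a general $F$. Nor do we treat positive characteristic, where the statement fails as it stands: over $\F_q(s)$ with the Frobenius endomorphism all Galois groups are finite.

The main case is that of finite transcendence degree. We embed $F$ into the fraction field of $W[[z]]$, with $W$ an unramified $p$-adic ring, so that a power of $\phi$ becomes the shift $z\mapsto z+p$. The embeddings come from a periodic point modulo $p$, supplied by a theorem of Hrushovski, and from the $p$-adic interpolation of iterates due to Bell, Ghioca and Tucker \cite{BGT} and Poonen \cite{Po}. These two tools were combined by Amerik \cite{Am} to construct non-preperiodic points. What we add is an independence statement: elements of $F$ can be prescribed to first order on any finite number of discs and on all their translates (Theorem \ref{discs}).

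We then bound the Galois group from below, as Maier does, by conditions at finitely many places. On some discs the equation is given a single singular point. This forces prescribed vectors or cocharacters into the Galois group, by the classical argument of following a pole along an orbit, used for tori and vector groups in \cite[Chapter 3]{PS}. On one further disc the equation is prescribed modulo $(p,z^2)$, as a generic deformation of a regular unipotent element times a diagram automorphism. This excludes both parabolic subgroups and proper reductive subgroups of maximal rank. The deformation is modelled on Kostant's cyclic elements \cite{Ko}, which Frenkel and Gross \cite{FG} used for differential equations. The division into reductive and vector group kernels goes back to Kovacic \cite{Kov}.

Section \ref{basics} recalls difference Galois theory in the language of torsors, and Section \ref{notation} fixes notation. Section \ref{bounds} proves the lower bounds over a $p$-adic disc, and Section \ref{embedding} constructs the embeddings. The main result is proved in Section \ref{result}. Section \ref{dynamics} applies it to algebraic dynamical systems.

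\section{Basics of Difference Torsors}\label{basics}
Throughout the paper, $(F,\phi)$ is a difference field of characteristic zero with constants $C$ such that
\begin{enumerate}
\item[(i)] $F=C(a,\phi(a),\phi^2(a),\dots)$ for some finite tuple $a$;
\item[(ii)] $F\neq C$, and $C$ is algebraically closed in $F$.
\end{enumerate}
By (ii), $F\Cbar:=F\otimes_C\Cbar$ is a difference field with constants $\Cbar$. For Picard-Vessiot theory with arbitrary constants and non-surjective $\phi$ we refer to \cite[Section 2]{Ma} and \cite{OW}. We use two standard facts. First, if $R$ is a simple difference ring with constants $C$ and $E/C$ is a field extension, then $R\otimes_CE$ is simple with constants $E$. Second, a simple difference ring that is finitely generated as an algebra over $F\Cbar$ has constants $\Cbar$.

\begin{Def}
Let $G$ be a linear algebraic group over $C$. A \emph{difference $G$-torsor} is a right $G$-torsor $P$ over $F$ together with an isomorphism of torsors $\Phi\colon\phi^*P\to P$. The map $\Phi$ makes $F[P]$ a difference ring. We call $(P,\Phi)$ \emph{simple} if $F[P]\otimes_C\Cbar$ is a simple difference ring.
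\end{Def}

For a point $x$ of $P$ over a difference field extension, $\phi(x)$ is a point of $\phi^*P$, and we write $\Phi(x)$ for its image in $P$. The same notation applies to $P/H$ for a closed subgroup $H\leq G_{\Cbar}$. If $P=G$ is trivial, then $\Phi(x)=D\phi(x)$ for some $D\in G(F)$, and the fixed points of $\Phi$ are the fundamental solution matrices that lie in $G$.

\begin{lemma}\label{reduction}
\begin{enumerate}
\item[(a)] The Picard-Vessiot rings over $F$ with Galois group $G$ are exactly the rings $F[P]$ for simple difference $G$-torsors $P$.
\item[(b)] For every difference $G$-torsor $P$ there are a closed subgroup $H\leq G_{\Cbar}$ and a $\Phi$-fixed point $y\in(P/H)(F\Cbar)$ with the following properties. If $H=G_{\Cbar}$, then $P$ is simple. If $N$ is a closed normal subgroup of $G$ and $P/N$ is simple, then $HN=G_{\Cbar}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be a faithful representation of $G$. Then $M=P\times^GV$ is a difference module, and $P$ is closed in the scheme of isomorphisms from $V$ to $M$. Hence $F[P]$ is generated by the entries and the inverse determinant of a fundamental matrix for $M$.

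(a) If $P$ is simple, then $R=F[P]$ is simple with constants $C$, and $(R\otimes_FR)^\phi=(R\otimes_CC[G])^\phi=C[G]$. So $R$ is a Picard-Vessiot ring with group $G$. The converse follows from the torsor theorem and the first fact above.

(b) Let $S$ be the quotient of $F[P]\otimes_C\Cbar$ by a maximal difference ideal. It is a Picard-Vessiot ring for $M$ over $F\Cbar$. Its fundamental matrix is a point of $P$, so its Galois group $H$ lies in $G_{\Cbar}$. The closed $H$-subtorsor $\Spec S$ of $P$ defines the fixed point $y$. If $H=G_{\Cbar}$, the ideal is zero. If $P/N$ is simple, then $\Spec S\to P/N$ is dominant, so $H$ maps onto $G/N$.
\end{proof}

Let $N$ be a closed normal subgroup of $G$, and suppose that a simple difference $G/N$-torsor is given. A difference $G$-torsor $P$ with this quotient is a \emph{weak solution} of the associated embedding problem. It is a \emph{proper solution} if $P$ is simple. The twisted form $N_P=P\times^GN$ is the group of automorphisms of $P$ over $P/N$. For $g\in N_P(F)$, the pair $(P,g\Phi)$ is again a weak solution, and we will look for proper solutions of this form.

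\begin{lemma}\label{param}
If $N$ is connected, there is a smooth surjective $F$-morphism $\lambda\colon\Omega\to N_P$, with $\Omega$ open in an affine space, that maps some $F$-point to $1$.
\end{lemma}
\begin{proof}
The group $N_P$ is unirational \cite[18.2]{Bo}, so there is a smooth dominant morphism $\lambda_0$ from an open subset of an affine space to $N_P$. Take $\lambda(w,w')=\lambda_0(w)\lambda_0(w')^{-1}$.
\end{proof}

For a tuple $a$ as in (i), put $F_{[i,j]}=C(\phi^i(a),\dots,\phi^j(a))$.

\begin{lemma}\label{generators}
The tuple $a$ can be chosen so that it contains any given finite set and satisfies the following.
\begin{enumerate}
\item[(a)] If $\trdeg_CF<\infty$, then $F$ is algebraic over $F_{[0,0]}$ and $F_{[0,j+1]}=F_{[0,j]}\otimes_{F_{[j,j]}}F_{[j,j+1]}$ for all $j\geq0$.
\item[(b)] If $\trdeg_CF=\infty$, then $\trdeg_CF_{[i,j]}=n+(j-i)d$ for some $n$, some $d>0$ and all $0\leq i\leq j$.
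\end{enumerate}
\end{lemma}
\begin{proof}
The transcendence degrees of the extensions $F_{[0,j+1]}/F_{[0,j]}$ do not increase with $j$. Once they are zero, the degrees do not increase either. After replacing $a$ by $(a,\phi(a),\dots,\phi^r(a))$ with $r$ large, these numbers are independent of $j$. Both claims follow.
\end{proof}

\section{Notation}\label{notation}
The following notation describes the shift on a $p$-adic disc.
\begin{description}
\item[$p$, $k$, $W$] an odd prime, a finite field of characteristic $p$, and the ring of Witt vectors $W(k)\subset\Qbar$.
\item[$\Rc$, $\Jc$] the ring $W[[z]]$ and its ideal $(p,z^2)$, so that $\Rc/\Jc=k[z]/(z^2)$.
\item[$\Lc$] the union of the fields $\Quot(W'[[z]])$, where $W'$ runs through the valuation rings of the finite extensions of $W[1/p]$ in $\Qbar$.
\item[$\psi$] the automorphism $f(z)\mapsto f(z+p)$ of $\Rc$ and of $\Lc$. It is trivial modulo $p$.
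\item[$\D$] the open unit disc in $\Qbar$.
\item[$\Oc_a$, $\Kc_a$] for $a\in\D$, the rings $\Qbar[[t]]$ and $\Qbar((t))$ with $t=z-a$. We view $\Lc$ as a subfield of $\Kc_a$.
\end{description}
An $\Lc$-point of a variety over $\Qbar$ is \emph{regular} at $a$ if it is an $\Oc_a$-point. By Weierstrass preparation, a non-zero element of $W'[[z]]$ has finitely many zeros in $\D$, and if it has none it is a constant times a unit. In particular, every $\Lc$-point is regular outside a finite subset of $\D$. An element of $\Rc$ congruent to $z$ modulo $\Jc$ has exactly one zero in $\D$, which is simple and lies in $pW$.

We also need notation for a split semisimple Lie algebra $\sfr\neq0$ with a Chevalley basis. All the objects below are defined over $\Z[1/n]$ for a suitable $n$.
\begin{description}
\item[$\bA$] the group $\Aut(\sfr)=\bA^0\rtimes\Sigma$, where $\Sigma$ is the finite group of pinned automorphisms.
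\item[$e$, $u$] the sum $e$ of the simple root vectors, and the regular unipotent element $u=\exp(\ad e)$. Both are fixed by $\Sigma$.
\item[$\Par$] the projective scheme of proper parabolic subalgebras of $\sfr$.
\item[$\Red$] the closure, in the Grassmannians of $\sfr$, of the set of proper reductive subalgebras that contain a Cartan subalgebra of $\sfr$. Geometrically, this set consists of finitely many $\bA^0$-orbits.
\item[$\delta$] the quadratic form on each $\bigwedge^d\sfr$ induced by the Killing form. We evaluate it on Pl\"ucker vectors of subspaces.
\end{description}

\section{Lower Bounds on Difference Galois Groups}\label{bounds}
By Lemma \ref{reduction}, a Galois group is large if there are no fixed points on the corresponding homogeneous spaces. In this section we give two ways of excluding such fixed points over $(\Lc,\psi)$.

\subsection{Equations with One Singular Point}
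\begin{prop}\label{pole}
Let $G$ be a linear algebraic group over $\Qbar$, let $N$ be a connected normal subgroup, and let $H$ be a closed subgroup with $HN=G$. Put $M=(H\cap N)^0$. Let $D\in G(\Lc)$ be regular on $\D$, and let $\nu\in N(\Lc)$ be regular on $\D\setminus\{a\}$. If $\nu D\psi$ fixes a point of $(G/H)(\Lc)$, then
\begin{equation}\label{coset}
\nu\in N(\Oc_a)\,M(\Kc_a)\,N(\Oc_a).
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] If $N$ is a vector group and $\nu$ has a simple pole at $a$, then its residue lies in $M$.
\item[(b)] If $N$ and $M$ are reductive and $\nu\in N(\Oc_a)\mu(t)N(\Oc_a)$ for a cocharacter $\mu$ of $N$, then $\mu$ is $N$-conjugate to a cocharacter of $M$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $y=\nu D\psi(y)$. For $b\neq a$, the point $y$ is regular at $b$ if and only if it is regular at $b+p$. It is regular at $a-jp$ and at $a+jp$ for all large $j$. Moving up from $a-jp$ and down from $a+jp$, we see that $y$ is regular at $a$ and at $a+p$. Thus $y$ and $D\psi(y)$ are $\Oc_a$-points of $G/H=N/(H\cap N)$.

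Lift them to $n_1,n_2\in N(\Oc_a)$. Then $n_1^{-1}\nu n_2\in(H\cap N)(\Kc_a)$. Every component of $H\cap N$ has a $\Qbar$-point, so (\ref{coset}) follows. Part (a) is immediate. Part (b) follows from the existence of the Cartan decomposition for $M$ and its uniqueness for $N$.
\end{proof}

\subsection{Equations Prescribed Modulo $(p,z^2)$}
\begin{lemma}\label{test}
There are a number $p_0=p_0(\sfr)$ and, for each $\gamma\in\Sigma$, an integral element $\xi_\gamma\in\sfr$ such that
\[ c_\gamma:=(1+z\ad\xi_\gamma)\,u\gamma \]
has the following properties over every field $E$ of characteristic zero or larger than $p_0$.
\begin{enumerate}
\item[(a)] $c_\gamma$ fixes no point of $\Par(E[z]/(z^2))$.
\item[(b)] $u\gamma$ fixes no point of $\Red(E)$ with $\delta\neq0$.
\item[(c)] If a point of $\Red(E)$ has $\delta=0$, then its stabilizer in $\bA(E)$ fixes a point of $\Par(E)$.
\end{enumerate}
\end{lemma}
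\begin{proof}
Once the $\xi_\gamma$ are fixed, these are first-order statements about the field $E$. By the compactness theorem it suffices to prove them in characteristic zero. In (a) and (b) we may also take $E$ algebraically closed. Note that $u$ is the unipotent part of $u\gamma$, so a subspace stable under $u\gamma$ is stable under $u$ and $\gamma$.

(a) A parabolic subalgebra $\pfr$ stable under $u$ is standard, because $u$ lies in only one Borel subgroup. So there are finitely many proper $\pfr$ stable under $u\gamma$, and they are defined over $\Q$. A first-order deformation of $\pfr$ has the form $(1+z\ad\eta)\pfr$. It is fixed by $c_\gamma$ exactly when $\xi_\gamma+u\gamma(\eta)-\eta\in\pfr$. We therefore choose $\xi_\gamma$ outside the finitely many subspaces $\pfr+(u\gamma-1)\sfr$, and must only check that these are proper.

The orthogonal complement of such a subspace is the space of $u\gamma$-invariants in the nilradical $\mathfrak n$ of $\pfr$. The sum of the simple root vectors in $\mathfrak n$ is non-zero and fixed by $\gamma$. So $\mathfrak n^\gamma\neq0$, and the unipotent element $u$ has a non-zero fixed vector in $\mathfrak n^\gamma$.

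(b) Let $\hfr$ be a proper reductive subalgebra containing a Cartan subalgebra of $\sfr$, and let $w$ be its Pl\"ucker vector. Then $\delta(w)\neq0$, and $w$ is fixed by a maximal torus, so the orbit $\bA^0w$ is closed. The hypersurface $\delta=\delta(w)$ maps finitely to the open subset $\delta\neq0$ of projective space. Hence every point of $\Red$ with $\delta\neq0$ is itself such a subalgebra $\hfr$.

Suppose that $\hfr$ is stable under $u$. As $\hfr$ is its own normalizer, $e\in\hfr$. Choose a Borel subalgebra of $\hfr$ containing $e$, a Cartan subalgebra $\mathfrak t$ in it, and a Borel subalgebra $\mathfrak b$ of $\sfr$ containing it. Since $e$ is regular nilpotent, it has a non-zero component in each simple root space of $(\mathfrak b,\mathfrak t)$. So $\hfr$ contains these root spaces and, being reductive, their opposites. Then $\hfr=\sfr$, a contradiction.

(c) If $f$ is an $\bA^0$-invariant form of degree $r>0$, then $f^2$ is a constant multiple of $\delta^r$ on the cone over each orbit closure in $\Red$. A point with $\delta=0$ therefore has an unstable Pl\"ucker vector. Kempf \cite[Theorems 3.4 and 4.2]{Ke} attaches to an unstable line over a perfect field a unique optimal parabolic subgroup, which is proper and defined over that field. It depends only on the line and on a length function on cocharacters. For the latter we take the Killing form, which is $\bA$-invariant. By uniqueness, the stabilizer of the line in $\bA(E)$ normalizes this parabolic subgroup.
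\end{proof}

\begin{prop}\label{jet}
Let $p>p_0(\sfr)$, and let $D\in\bA(\Rc)$ be congruent to some $c_\gamma$ modulo $\Jc$. Then $D\psi$ fixes no point of $\Par(\Lc)$ and no point of $\Red(\Lc)$ with $\delta\neq0$.
\end{prop}
\begin{proof}
Let $\overline D\in\bA(k[[z]])$ be the reduction of $D$ modulo $p$. For a finite extension $k'/k$ we have $\Par(k'((z)))=\Par(k'[[z]])$. By Lemma \ref{test}(a),
\begin{equation}\label{anisotropic}
\overline D\text{ fixes no point of }\Par\bigl(k'((z))\bigr).
\end{equation}
Suppose that $D\psi$ has a fixed point of either kind. It has a Pl\"ucker vector $w$ with coprime coordinates in some factorial ring $W'[[z]]$. Let $\pi$ be a uniformizer of $W'$ and $k'$ its residue field. The coordinates of $D\psi(w)$ are also coprime, so $D\psi(w)=\varepsilon w$ for a unit $\varepsilon$. The reduction $\overline w$ modulo $\pi$ is non-zero and spans a line fixed by $\overline D$. For a point of $\Par$ this contradicts (\ref{anisotropic}).

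For a point of $\Red$ we have $\psi(\delta(w))=\varepsilon^2\delta(w)$ and $\delta(w)\neq0$. The zeros of $\delta(w)$ in $\D$ form a finite set that is stable under adding $p$, so there are none. Hence $\delta(w)$ is a unit times $\pi^r$ for some $r\geq0$. If $r=0$, the reduction of $w$ modulo $(\pi,z)$ contradicts Lemma \ref{test}(b). If $r>0$, then $\delta(\overline w)=0$, and Lemma \ref{test}(c) over $k'((z))$ contradicts (\ref{anisotropic}).
\end{proof}

\section{Embedding Difference Fields into $p$-adic Function Fields}\label{embedding}
We use the following two theorems.

\begin{thm}[Hrushovski \cite{Hr}; see {\cite[Theorem 0.1]{Va}}]\label{hrushovski}
Let $X$ and $Y$ be irreducible schemes of finite type over $\overline\F_p$, with $X$ defined over $\F_p$, and let $\alpha,\beta\colon Y\to X$ be dominant. For every large $r$ there is $\eta\in Y(\overline\F_p)$ with $\beta(\eta)=\mathrm{Frob}_p^r(\alpha(\eta))$.
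\end{thm}

\begin{thm}[Poonen {\cite[Theorem 1]{Po}}]\label{poonen}
Let $p$ be odd, and let $f\in W\langle x_1,\dots,x_n\rangle^n$ satisfy $f\equiv x\pmod p$. There is $\omega\in W\langle x_1,\dots,x_n,s\rangle^n$ with $\omega(x,s)=f^s(x)$ for all integers $s\geq0$.
\end{thm}

Here $W\langle\,\cdot\,\rangle$ denotes the ring of power series whose coefficients tend to zero.

\begin{thm}\label{discs}
Assume that $C$ is finitely generated over $\Q$ and that $\trdeg_CF<\infty$. Let $A\subset F$ be a finitely generated subring, and let $l,p_0\geq2$. There are a prime $p>p_0$, an embedding $C\subset\Q_p$ and a finite field $k_0$ of characteristic $p$ with the following property. For every finite extension $k\neq\F_p$ of $k_0$ there are an integer $m\geq1$, a ring $\Lambda$ with $A\subset\Lambda\subset F$, and $C$-embeddings $\iota_0,\dots,\iota_l\colon F\to\Quot(\Rc)$ such that:
\begin{enumerate}
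\item[(a)] $\iota_i\phi^m=\psi\iota_i$ for all $i$.
\item[(b)] For $0\leq j<m$, the map $\iota_{ij}:=\iota_i\phi^j$ sends $\Lambda$ into $\Rc$ and $A$ into $W(k_0)+p\Rc$.
\item[(c)] The induced map $\Lambda\to\prod_{0\leq i\leq l,\ 0\leq j<m}\Rc/\Jc$ is surjective.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: a fixed closed point.} Choose $a$ as in Lemma \ref{generators}(a), containing generators of $A$. There are a finitely generated ring $B$ with fraction field $C$ and smooth affine $B$-schemes $X$ and $Y$ with the following properties. Their fibres are geometrically irreducible, their function fields are $F_{[0,0]}$ and $F_{[0,1]}$, and $A\subset\Oc(X)$. The inclusion and $\phi$ induce \'etale morphisms $\alpha,\beta\colon Y\to X$, and $(\alpha,\beta)$ is an immersion. The relative dimension $n$ is positive.

By Cassels' theorem \cite{Ca}, $B$ embeds into $\Z_p$ for infinitely many $p$. Fix such an embedding with $p>p_0$. Theorem \ref{hrushovski} gives a closed point $\eta$ of $Y_{\F_p}$ that $\alpha$ and $\beta$ map to the same closed point $\xi$ of $X_{\F_p}$. Since $(\alpha,\beta)$ is an immersion, $\eta$ and $\xi$ have the same residue field $k_0$. Let
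\[ S\cong W(k_0)[[x_1,\dots,x_n]] \]
be the completed local ring of $X_{\Z_p}$ at $\xi$, with maximal ideal $\mfr$. Both $\alpha^*$ and $\beta^*$ identify $S$ with the completed local ring of $Y_{\Z_p}$ at $\eta$. So $f=(\alpha^*)^{-1}\beta^*$ is a $\Z_p$-automorphism of $S$.

The map $(\alpha^*)^{-1}$ embeds $F_{[0,1]}$ into $\Quot(S)$. Composing with $f^j$ gives embeddings of the fields $F_{[j,j+1]}$, which agree on the fields $F_{[j,j]}$. By Lemma \ref{generators}(a) they combine to an embedding $F\subset\Quot(S)$ under which $f$ extends $\phi$. From now on we write $\phi$ for $f$. It has infinite order by (ii).

\medskip
\emph{Step 2: the flow.} Let $\Delta$ be the closure of $\langle\phi\rangle$ in the profinite group $\Aut(S)$. Let $m_0$ be the order of $\phi$ on $S/\mfr^2$, and let $\Delta_0$ be the closure of $\langle\phi^{m_0}\rangle$. Then $\Delta_0$ has index $m_0$ in $\Delta$. It is an infinite procyclic pro-$p$ group, so $\Delta_0=\{\phi^{m_0s}:s\in\Z_p\}\cong\Z_p$.

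Now fix $k$, and let $\Pc$ be the set of local $\Z_p$-homomorphisms $S\to W$. Via the coordinates $x$ it is a finite disjoint union of polydiscs $(pW)^n$. With $\Gamma=\Gal(k/\F_p)$, the abelian profinite group $\Gamma\times\Delta$ acts continuously on $\Pc$ by $(\sigma,\tau)b=\sigma\circ b\circ\tau$. This action preserves congruences modulo powers of $p$.

In the coordinates $x/p$, the map $\phi^{m_0}$ is congruent to the identity modulo $p$. By Theorem \ref{poonen}, the orbit $s\mapsto\phi^{m_0s}b$ of any $b\in\Pc$ is given by a tuple $\omega_b(s)\in pW\langle s\rangle^n$ that depends analytically on $b$. Put $\dot b=\omega_b'(0)$. Write $v$ for the least $p$-adic valuation of the entries of a vector. If $\dot b\neq0$, then
\begin{equation}\label{speed}
v\bigl(\omega_b(s)-\omega_b(0)\bigr)=v(s)+v(\dot b)\quad\text{for all small }s\in\Z_p.
\end{equation}
Thus $v(\dot b)$ is constant on $\Gamma\times\Delta$-orbits. As $\phi^{m_0}\neq1$, the function $\dot b$ does not vanish identically. Choose a non-empty open set $U\subset\Pc$ on which $v(\dot b)$ has a constant finite value $\rho$.

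\medskip
\emph{Step 3: generic points.} By (\ref{speed}), the stabilizer of a point of $U$ meets $\Delta_0$ trivially. It therefore lies in the torsion subgroup of $\Gamma\times\Delta$, which is finite.

An element $(\sigma,\tau)\neq1$ has a nowhere dense set of fixed points. Indeed, if it fixes an open set, its differential there is the identity. This differential is $\sigma$-semilinear, so $\sigma=1$, and then $\tau=1$ by the identity theorem for power series. Each orbit is also nowhere dense, because it is a finite union of analytic images of $\Z_p$ and $\Pc$ has dimension $n[k:\F_p]\geq2$ over $\Q_p$. Finally, each non-zero element of the countable ring $\Oc(X)$ has a nowhere dense zero set. By Baire's theorem we can choose $b_0,\dots,b_l\in U$ that are injective on $\Oc(X)$, have trivial stabilizers and lie in distinct orbits.

Let $\kappa>\rho+1$ be a large integer, and put $m=m_0p^\kappa$ and $r=\rho+\kappa$. We claim that the points
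\begin{equation}\label{points}
(\sigma,\phi^j)b_i\qquad(\sigma\in\Gamma,\ 0\leq j<m,\ 0\leq i\leq l)
\end{equation}
are pairwise incongruent modulo $p^r$. A congruence between two of them gives $(\sigma,\phi^j)b_i\equiv b_{i'}$ for some $\sigma$ and some $|j|<m$. The orbits are compact, free and disjoint. So for large $\kappa$ this forces $i=i'$, $\sigma=1$ and $j=m_0s$, with $s$ small enough for (\ref{speed}) to apply. Then $v(s)\geq\kappa$, so $j=0$. This proves the claim.

\medskip
\emph{Step 4: the embeddings.} Define $\iota_i\colon S\to\Rc$ as the map that agrees with $b_i$ on $W(k_0)$ and sends $x$ to $\omega_{b_i}(p^{\kappa-1}z)$. Then $\iota_i\phi^m=\psi\iota_i$, since replacing $z$ by $z+p$ adds $p^\kappa$ to the parameter $s$. The map $\iota_i$ is injective on $\Oc(X)$, as we see by setting $z=0$. The subring of $S$ generated by all $\phi^j(\Oc(X))$ is a domain algebraic over $\Oc(X)$, so $\iota_i$ is injective on it as well. Hence $\iota_i$ extends to its fraction field $F$, and (a) holds. The map $\iota_{ij}$ arises in the same way from the point $\phi^jb_i$. It sends $S$, and hence $A$, into $W(k_0)+p\Rc$.

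\medskip
\emph{Step 5: independence.} Let $X_1$ be the base change of $X$ to the discrete valuation ring $C\cap\Z_p$. Inductively, let $X_{h+1}$ be the dilatation of $X_h$ in the finite reduced subscheme of the special fibre formed by the reductions of the points (\ref{points}); see \cite[3.2]{BLR}. Each $X_h$ is smooth and affine with the same generic fibre as $X$, and the points (\ref{points}) lift to it. Near the reduction of such a point $b$, the functions $(x-x(b))/p^{h-1}$ are formal coordinates on $X_h\otimes W$. Two of the points have the same reduction on $X_h$ exactly when they are congruent modulo $p^h$.

Put $\Lambda=\Oc(X_r)$. For $b=\phi^jb_i$ we have
\[ \frac{\omega_b(p^{\kappa-1}z)-x(b)}{p^{r-1}}\equiv\frac{\dot b}{p^\rho}\,z\pmod{p\Rc}, \]
and $\dot b/p^\rho$ is non-zero modulo $p$. So $\iota_{ij}$ maps $\Lambda$ into $\Rc$, which completes (b), and it defines a non-zero tangent vector at the reduction of $b$. By Step 3, all these $k$-points and all their $\Gamma$-conjugates are distinct. By the Chinese remainder theorem, $\Lambda/p\Lambda\otimes_{\F_p}k$ maps onto $\prod_{\sigma,i,j}k[z]/(z^2)$. This is the base change to $k$ of the map induced on $\Lambda/p\Lambda$ in (c), so (c) holds.
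\end{proof}

\section{The Main Result}\label{result}
In this section $N$ is a non-trivial connected closed normal subgroup of $G$, and $(P,\Phi)$ is a difference $G$-torsor such that $P/N$ is simple. We want to find $g\in N_P(F)$ such that $(P,g\Phi)$ is simple. Given $g$, we let $H$ and $y$ be as in Lemma \ref{reduction}(b) for $(P,g\Phi)$. Then $HN=G_{\Cbar}$, so it suffices to show that $H$ contains $N$.

\subsection{Finite Transcendence Degree}\label{finite}
In this subsection $C$ is finitely generated over $\Q$ and $\trdeg_CF<\infty$.

Choose finitely generated subrings $B\subset A_0\subset A\subset F$, with $B\subset C$ and $\phi(A_0)\subset A$, such that $G$ and $N$ extend to smooth affine group schemes over $B$, the torsor $P$ extends to $A_0$, and $\Phi$ extends to an isomorphism over $A$. In each proof below, further data are also spread out over these rings before Theorem \ref{discs} is applied.

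By Theorem \ref{discs}(b), the reduction of each $\iota_{ij}|_A$ modulo $p$ belongs to the finite set $\Hom(A,k_0)$, which does not depend on $k$. Choose a finite extension $k_1/k_0$ over which all fibres $P_\chi$ with $\chi\in\Hom(A,k_0)$ have points, and take $k\supset k_1$. By smoothness, we can trivialize $\iota_i^*P$ over $\Rc$ by a section whose reduction modulo $p$ is a constant point over $k_1$. Then $\Phi^m$ becomes $D_i\psi$, where
\[ D_i\in G(\Rc),\qquad \overline D_i:=D_i\bmod p\ \in G(k_1). \]
For $g\in N_P(F)$, we expand $(g\Phi)^m$ and move the factors $\Phi$ to the right. Under $\iota_i$ it becomes
\begin{equation}\label{operator}
\iota_i(g)\,g_{i1}\cdots g_{i,m-1}\,D_i\,\psi .
\end{equation}
Here $g_{ij}$ is the image of $\iota_{ij}(g)$ under the isomorphism of $\Rc$-group schemes $\iota_{ij}^*N_P\to N_\Rc$ given by $\Phi^j$. Fix an embedding $\Cbar\subset\Qbar$ and use it to extend all $\iota_i$ to $F\Cbar\to\Lc$. Then $\iota_i(y)\in(G/H)(\Lc)$ is a fixed point of (\ref{operator}).

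\begin{prop}\label{vector}
If $N$ is a vector group, then $(P,g\Phi)$ is simple for some $g\in N_P(F)$.
\end{prop}
\begin{proof}
The action of $G$ on $N$ is linear. We may assume that $N$ is a free $B$-module with basis $v_1,\dots,v_r$ and that $N_P$ is a free $A$-module. Apply Theorem \ref{discs} with $l\geq r$. By part (c), for $1\leq i\leq r$ there are $h_i\in\Lambda$ and $w_i\in N_P(\Lambda)$ such that, modulo $\Jc$,
\[ \iota_i(w_i)\equiv v_i,\qquad \iota_i(h_i)\equiv z,\qquad \iota_{i'j}(h_i)\equiv1\ \text{ for }(i',j)\neq(i,0). \]
Put $g=\sum_iw_i/h_i$, and let $a_i\in pW$ be the zero of $\iota_i(h_i)$. In (\ref{operator}), all the factors $g_{ij}$ lie in $N(\Rc)$, and $\iota_i(g)$ is regular on $\D\setminus\{a_i\}$. Its residue at $a_i$ is a non-zero multiple of $\iota_i(w_i)(a_i)$. By Proposition \ref{pole}(a), this vector lies in $H\cap N$. It is congruent to $v_i$ modulo $p$, so these $r$ vectors form a basis of $N$. Thus $N\subset H$.
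\end{proof}

\begin{prop}\label{reductive}
If $N$ is reductive, then $(P,g\Phi)$ is simple for some $g\in N_P(F)$.
\end{prop}
\begin{proof}
Let $r$ be the rank of $N$, and let $\sfr$ be the split form of $\Lie[N,N]$. If $N$ is a torus, omit everything below that refers to $\sfr$, and put $g_0=1$.

\medskip
\emph{The data.} Let $\lambda\colon\Omega\to N_P$ be as in Lemma \ref{param}. Let $\Tc$ be a maximal torus of $N_P$ over $F$, split by a finite Galois extension $F_1/F$. A suitable point of $P(\overline F)$ identifies $(N_P,\Tc)$ with $(N,T)$ over $\overline F$, for a maximal torus $T$ of $N_{\Cbar}$. The normalizer of $T$ in $G$ acts on the cocharacter lattice of $T$ through a finite group $\mathcal W$. Two cocharacters of $T$ that are conjugate under $G$ are conjugate under $\mathcal W$. Choose cocharacters $\mu_1,\dots,\mu_r$ such that
\begin{equation}\label{generic}
\tau_1\mu_1,\dots,\tau_r\mu_r\text{ are linearly independent for all }\tau_1,\dots,\tau_r\in\mathcal W.
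\end{equation}
This only requires finitely many non-zero polynomials not to vanish. We also regard the $\mu_i$ as cocharacters of $\Tc$ over $F_1$.

Enlarge $B$ and $A$ so that $N$ is reductive over $B$, the torus $\Tc$ extends to $A$, and $\lambda$ induces a smooth surjection from $\Omega$ to the adjoint group $N_P^{\mathrm{ad}}$ over $A$. We also arrange that $F_1$ extends to a finite \'etale Galois $A$-algebra $A_1$ that splits $\Tc$. Apply Theorem \ref{discs} with $l\geq r$ and $p_0\geq p_0(\sfr)$ large.

Take $k_1$ so large that $N$ splits over $W(k_1)$ and $A_1$ splits over $k_1$ at every $\chi\in\Hom(A,k_0)$. Conjugation then defines $\Ad\colon G\to\bA$ over $W(k_1)$, and it identifies the adjoint group of $N$ with $\bA^0$. Next take $k$ so large that, for every such $\chi$, every $k_1[z]/(z^2)$-point of $(N_P^{\mathrm{ad}})_\chi$ lifts to a $k[z]/(z^2)$-point of $\Omega_\chi$. This is possible because there are finitely many such points and the morphism is smooth and surjective.

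\medskip
\emph{The element $g_0$.} Let $\gamma\in\Sigma$ be such that $\Ad\overline D_0\in\bA^0\gamma$. Then $c_\gamma\Ad(\overline D_0)^{-1}\in\bA^0(k_1[z]/(z^2))$. By the choice of $k$ and Theorem \ref{discs}(c), there is a tuple $w$ over $\Lambda$ whose image under each $\iota_{ij}$ lies in $\Omega$ modulo $\Jc$, such that $g_0=\lambda(w)$ satisfies
\[ \Ad\iota_0(g_0)\equiv c_\gamma\Ad(\overline D_0)^{-1}\pmod\Jc, \]
and such that $\iota_{ij}(g_0)$ is trivial modulo $\Jc$ in the adjoint group for $(i,j)\neq(0,0)$. Since $\Rc$ is local, every $\iota_{ij}(w)$ lies in $\Omega(\Rc)$. So $g_0\in N_P(F)$ is defined, and every $\iota_{ij}(g_0)$ is an $\Rc$-point.

\medskip
\emph{The elements $g_1,\dots,g_r$.} Put $\Lambda_1=\Lambda\otimes_AA_1\subset F_1$. By Hensel's lemma, all extensions of all $\iota_{ij}$ to $F_1$ map $\Lambda_1$ into $\Rc$. Tensoring Theorem \ref{discs}(c) with $A_1$ shows that $\Lambda_1$ maps onto the product of copies of $\Rc/\Jc$ indexed by all these extensions.

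For $1\leq i\leq r$, extend $\iota_i$ from $F\Cbar$ to $\overline F$. Choose $h_i\in\Lambda_1$ that is congruent to $z$ under this extension, and to $1$ under every other extension to $F_1$ of any $\iota_{i'j}$. Define
\[ g_i=\prod_{\sigma\in\Gal(F_1/F)}\sigma\bigl(\mu_i(h_i)\bigr)\in\Tc(F),\qquad g=g_0g_1\cdots g_r. \]
For $(i',j)\neq(i,0)$, the point $\iota_{i'j}(g_i)$ is an $\Rc$-point congruent to $1$ modulo $\Jc$. The point $\iota_i(g_i)$ is the product of an $\Rc$-point and $\iota_i(\mu_i)(\iota_i(h_i))$.

\medskip
\emph{The Galois group.} Let $M=(H\cap N)^0$, which is normal in $H$. For $i=0$, the image of (\ref{operator}) under $\Ad$ has the form $D\psi$ with $D\in\bA(\Rc)$ and $D\equiv c_\gamma$ modulo $\Jc$. A subalgebra of $\sfr$ that is stable under $H$ defines a $G$-equivariant map from $G/H$ to a Grassmannian, and this map sends $\iota_0(y)$ to a fixed point of $D\psi$. Proposition \ref{jet} therefore gives:
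\begin{enumerate}
\item[$(*)$] $H$ stabilizes no proper parabolic subalgebra of $\sfr$, and no proper reductive subalgebra that contains a Cartan subalgebra of $\sfr$.
\end{enumerate}
Borel and Tits \cite{BT} attach to a non-trivial connected unipotent subgroup of $N$ a proper parabolic subgroup that is stable under every automorphism of $N$ preserving the unipotent subgroup. Applying this to the unipotent radical of $M$, we conclude from $(*)$ that $M$ is reductive.

Now let $1\leq i\leq r$, and let $a_i$ be the zero of $\iota_i(h_i)$. In (\ref{operator}), the factors $g_{ij}$ lie in $N(\Rc)$ and $\iota_i(g)$ is regular on $\D\setminus\{a_i\}$. Over $\Oc_{a_i}$, the cocharacter $\iota_i(\mu_i)$ is conjugate under $N$ to a constant cocharacter $\mu_i'$, and $\mu_i'$ is conjugate to $\mu_i$ under $G$. Hence $\iota_i(g)\in N(\Oc_{a_i})\mu_i'(t)N(\Oc_{a_i})$. By Proposition \ref{pole}(b), $M$ contains a $G$-conjugate of $\mu_i$.

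After conjugating a maximal torus of $M$ into $T$, its cocharacter lattice meets each orbit $\mathcal W\mu_i$. By (\ref{generic}), $M$ has rank $r$. So $M$ contains the connected centre of $N$, and $\Lie(M)\cap\sfr$ is a reductive subalgebra that contains a Cartan subalgebra of $\sfr$ and is stable under $H$. By $(*)$ it equals $\sfr$. Thus $M=N$.
\end{proof}

\subsection{Infinite Transcendence Degree}
\begin{prop}\label{infinite}
If $\trdeg_CF=\infty$, then $(P,g\Phi)$ is simple for some $g\in N_P(F)$.
\end{prop}
\begin{proof}
Take $\lambda\colon\Omega\to N_P$ as in Lemma \ref{param}, with an $F$-point $w_0$ over $1$. Choose a polynomial curve that passes through $w_0$ at the parameter values $0,1,\dots,\dim N$, with tangent vectors whose images span $\Lie N_P$. Composing with $\lambda$ gives a rational map $\theta\colon\mathbb A^1\dashrightarrow N_P$ with $\theta(0)=1$. Its image lies in no proper closed subgroup, even over $\overline F$. (Generating curves of this kind are also used in \cite{Fe2}.)

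Choose $a$ as in Lemma \ref{generators}(b) such that $P$ and $\theta$ are defined over $F_{[0,0]}$ and $\Phi$ is defined over $F_{[0,1]}$. Extend $\phi$ from $F\Cbar$ to $\overline F$, and let $E_{[i,j]}$ be the algebraic closure of $F_{[i,j]}$. For $j\geq1$, the formula for the transcendence degrees shows that $E_{[0,j]}$ and $E_{[1,j+1]}$ are algebraically independent over $E_{[1,j]}$. As this field is algebraically closed, they are linearly disjoint over it. Choose $x\in F_{[0,0]}$ and $x'\in F_{[2,2]}$, both transcendental over $F_{[1,1]}$. Then $x'$ is transcendental over $E_{[0,1]}$. Put
\[ g=\theta\bigl((x'-x)^2\bigr). \]
Viewing $\Phi$ as a map $\phi^*(P/H)\to P/H$, the equation for $y$ reads
\[ \phi(y)=\Phi^{-1}g^{-1}y. \]
Suppose that $y$ is defined over $E_{[0,j]}$ with $j\geq2$. Then $\phi(y)$ is defined over $E_{[0,j]}\cap E_{[1,j+1]}=E_{[1,j]}$, so $y$ is defined over $E_{[0,j-1]}$. By induction, $y$ is defined over $E_{[0,1]}$.

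Consider the rational map $f(s)=\Phi^{-1}\theta((s-x)^2)^{-1}y$ over $E_{[0,1]}$. Its value $f(x')=\phi(y)$ is defined over $E_{[0,1]}(x')\cap E_{[1,2]}=E_{[1,1]}(x')$. So $f$ is defined over $E_{[1,1]}$. But $f(x')=f(2x-x')$, and $x'$ and $2x-x'$ are algebraically independent over $E_{[1,1]}$. Hence $f$ is constant. Since $\theta(0)=1$, the image of $\theta$ fixes $y$. Then all of $N_P$ fixes $y$, which means that $N\subset H$.
\end{proof}

\subsection{Solving Embedding Problems}
\begin{thm}\label{main}
Let $F$ be a difference field of characteristic zero that is finitely generated, as a difference field, over its constants $C$. Assume that $F\neq C$ and that $C$ is algebraically closed in $F$. Let $G$ be a linear algebraic group over $C$, let $N$ be a connected closed normal subgroup, and let $(P,\Phi)$ be a difference $G$-torsor such that $P/N$ is simple. Then there is $g\in N_P(F)$ such that $(P,g\Phi)$ is simple.

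In particular, the Picard-Vessiot ring $F[P/N]$ embeds into a Picard-Vessiot ring with Galois group $G$, as the ring of $N$-invariants.
\end{thm}
\begin{proof}
By Proposition \ref{infinite} we may assume that $\trdeg_CF<\infty$.

We first reduce to finitely generated constants. Let $F_0$ be the difference subfield generated over $\Q$ by a tuple $a$ as in (i), chosen so large that $G$, $N$, $P$ and $\Phi$ are defined over $F_0$. Its field of constants $C_0$ is finitely generated over $\Q$, because intermediate fields of finitely generated difference field extensions are finitely generated \cite[Section 4.4]{Le}. A difference subfield is linearly disjoint from $C$ over its own constants. So $F=\Quot(F_0\otimes_{C_0}C)$, and $F_0$ satisfies (i) and (ii) and has the same transcendence degree.

A difference torsor over $F_0$ is simple if and only if its base change to $F$ is simple. Indeed, simplicity is preserved by extension of the constants and by localization, and a non-zero proper ideal remains so after extension of the base field. We may therefore assume that $F=F_0$, which is the setting of Section \ref{finite}.

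We now use induction on $\dim N$, the case $N=1$ being trivial. If $N$ is reductive, apply Proposition \ref{reductive}. Otherwise let $V$ be the last non-trivial term in the derived series of the unipotent radical of $N$. It is a vector group, and it is normal in $G$. By induction there is $\overline g\in(N/V)_{P/V}(F)$ such that $(P/V,\overline g\Phi)$ is simple. Since $H^1(F,V_P)=0$, we can lift $\overline g$ to $g'\in N_P(F)$. Proposition \ref{vector}, applied to $V$ and $(P,g'\Phi)$, gives $g''\in V_P(F)$ such that $(P,g''g'\Phi)$ is simple. The last assertion follows from Lemma \ref{reduction}(a).
\end{proof}

\begin{cor}\label{connected}
For every connected linear algebraic group $G\leq\GL_n$ over $C$ there is $D\in G(F)$ such that $D\phi(y)=y$ has a Picard-Vessiot ring over $F$ with Galois group $G$.
\end{cor}
\begin{proof}
Take $N=G$ and the trivial torsor.
\end{proof}

\begin{cor}\label{criterion}
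A linear algebraic group $G$ over $C$ is a difference Galois group over $F$ if and only if there is a difference $G$-torsor $P$ such that $P/G^0$ is simple. This holds, for example, if some finite subgroup of $G$ that maps onto $G/G^0$ is a difference Galois group over $F$.
\end{cor}
\begin{proof}
A quotient of a simple torsor is simple, since the inclusion of coordinate rings is faithfully flat. This gives necessity, and Theorem \ref{main} with $N=G^0$ gives sufficiency. For the last claim, induce a simple torsor from the finite subgroup to $G$.
\end{proof}

\section{Algebraic Dynamical Systems}\label{dynamics}
In this section $C$ is algebraically closed. The main example is $F=C(X)$, where $\phi$ is induced by a dominant rational self-map of a positive-dimensional variety $X$ without non-constant invariant rational functions.

\begin{thm}\label{cyclic}
\begin{enumerate}
\item[(a)] Every linear algebraic group $G$ with $G/G^0$ cyclic is the Galois group over $F$ of an equation with matrix in $G(F)$.
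\item[(b)] Let $F=C(x_1,\dots,x_n)$ with $n\geq1$, and let $\phi$ be a polynomial automorphism of $\mathbb A^n$ without periodic hypersurfaces. Then $G$ is a difference Galois group over $F$ if and only if $G/G^0$ is cyclic.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $\gamma\in G(C)$ generate $G/G^0$, and give the trivial torsor the structure $\Phi(x)=\gamma\phi(x)$. Then $F[P/G^0]$ is a product of copies of $F$ that are permuted cyclically, so it is simple. Apply Theorem \ref{main}.

(b) The zeros and poles of a non-constant invariant function would be periodic hypersurfaces. So $F^\phi=C$, and (a) applies. Conversely, let $P$ be a simple difference $G$-torsor. Then $F[P/G^0]$ is a product of $d$ finite field extensions of $F$ that are permuted cyclically. Each is stable under $\phi^d$, so its branch divisor in $\mathbb A^n$ is periodic and hence empty. By purity of the branch locus and the simple connectedness of $\mathbb A^n$, each factor equals $F$. Thus $G/G^0$ is cyclic of order $d$.
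\end{proof}

Part (b) applies to the shift on $\mathbb A^1$. It also applies to the complex H\'enon maps $(x_1,x_2)\mapsto(x_2,f(x_2)-bx_1)$ with $\deg f\geq2$ and $b\neq0$, which have no periodic curves \cite{BS}.

If $\trdeg_CF=1$, the condition in Corollary \ref{criterion} only involves $G/G^0$. Indeed, $F$ then has cohomological dimension at most one. So every $G/G^0$-torsor lifts to a $G$-torsor $P$, and torsors under connected linear groups have points \cite[III.2.3 and III.2.4]{Se}. The isomorphisms $\phi^*P\to P$ that lift a given difference structure on $P/G^0$ form such a torsor. In higher dimension, the component group alone does not decide whether $G$ occurs.

\begin{ex}\label{example}
Let $F=C(x_1,x_2)$ and $\phi(x_i)=q_ix_i$, with $q_1,q_2\in C^\times$ multiplicatively independent. We construct a group $G$ that is not a difference Galois group over $F$, although $G/G^0=\{\pm1\}^3$ is one.

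A difference $\{\pm1\}$-torsor has the form $w^2=f$, $\phi(w)=cw$, with $c^2=\phi(f)/f$. On the torus $x_1x_2\neq0$, the components of odd multiplicity in the divisor of $f$ form a $\phi$-stable curve. Every orbit in the torus is Zariski dense, so there are no such components. Hence $f$ lies in the group $\langle x_1,x_2\rangle$ modulo squares. There are two choices of $c$ for each $f$, so these difference torsors form a group isomorphic to $(\Z/2)^3$. A difference $\{\pm1\}^3$-torsor is a triple of elements of this group, and by Lemma \ref{reduction} it is simple exactly when the triple is a basis. Thus $\{\pm1\}^3$ occurs, and for each of its realizations the classes $f_1,f_2,f_3$ generate $\langle x_1,x_2\rangle$ modulo squares.

Let $Q\leq\GL_2$ be the preimage of a Klein four-group in $\operatorname{PGL}_2$. It is an extension of $\{\pm1\}^2$ by $\mathbb G_m$, and a torsor with classes $f,f'$ lifts to $Q$ only if the quaternion algebra $(f,f')$ splits. Pull $Q$ back along the three coordinate projections $\{\pm1\}^3\to\{\pm1\}^2$, and let $G$ be the fibre product of the three resulting groups over $\{\pm1\}^3$. Then $G^0=\mathbb G_m^3$. If $G$ occurred, all the algebras $(f_i,f_j)$ would split. But the symbol is bilinear and alternating over $F$, and two of the $f_i$ form a basis of $\langle x_1,x_2\rangle$. So one of these algebras is $(x_1,x_2)$, which does not split.
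\end{ex}

\end{document}
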